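\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\N}{N}

\title{Comparing All Cohomological Formulas for the Gross--Stark Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

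\begin{abstract}
Let $F$ be a totally real field of degree $n$ and $\chi$ a totally odd character of $F$. The formula of Dasgupta--Spie\ss\ for the principal minors of the Gross regulator matrix of $\chi$ is built from the Shintani cocycle. We replace this cocycle by an arbitrary cohomology class with the same partial zeta values, and determine exactly when the result can change. It cannot change if $n\le 3$, or if $\chi$ does not factor through $F(\mu_{2p})$. In these cases every such class gives the diagonal entries predicted by Dasgupta's multiplicative integral. This fails for a quartic field. We also give a necessary and sufficient condition for the class itself to be determined integrally by its zeta values.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $n\ge2$, let $p$ be a prime, and let $\chi$ be a totally odd character of $F$. The Gross regulator matrix of $\chi$ is indexed by the set $S_p(\chi)$ of primes above $p$ that split completely in the field cut out by $\chi$. Its entries are ratios of $p$-adic logarithms and valuations of Gross--Stark units.

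Dasgupta (Definition 3.18, \cite{D}) proposed a formula for these units as a multiplicative integral attached to a Shintani domain. Dasgupta--Spie\ss\ (Conjecture 3.1, \cite{DS2}) proposed a formula for each principal minor as a ratio of cap products with the Shintani cocycle. Honnor (Theorem 6.3, \cite{H1}) proved that the two give the same diagonal entries when $n=3$. Dasgupta--Honnor--Spie\ss\ (Theorem 1.3, \cite{DHS}) then proved, for all $n$, that they give the same units. When $p$ is odd and the relevant CM field meets $F(\mu_{p^\infty})$ in a totally real field, these are the true Gross--Stark units, by Dasgupta--Kakde (Theorem 1.6, \cite{DK}) and Honnor (Theorem 2.7, \cite{H2}). Hirose \cite{Hi} has conjectured a formula in higher rank.

These results concern one cohomology class, built from cones. There are other constructions of Eisenstein cocycles, for example \cite{CD,BKL,BCG}, and they have been compared with the Shintani cocycle one at a time \cite{CDG,dM}. In this paper we assume nothing about the construction. We call \emph{any} class with values in $p$-adic measures an Eisenstein class if it computes the partial zeta values at $0$, and we ask whether all Eisenstein classes give the same formula.

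Our main result (Theorem \ref{main}) answers this for every $F$, $p$, $\chi$ and every rank. For the Gross regulator matrix it gives the following (Corollaries \ref{minors} and \ref{diag}).
\begin{itemize}
\item If $n\le3$, or if $\chi$ does not factor through $F(\mu_{2p})$, then all Eisenstein classes give the same principal minors. In particular, Honnor's theorem holds with the Shintani cocycle replaced by any Eisenstein class.
\item If $\chi$ factors through $F(\mu_{2p})$ and Leopoldt's conjecture holds, then every proper non-empty principal minor depends on the class. This happens for $F=\Q(\sqrt6,\sqrt7)$ and $p=3$.
\end{itemize}
Our second result (Theorem \ref{integral}) is integral and concerns the classes themselves. For odd $p$ it says that an odd class is determined by its zeta values if and only if no prime above $p$ splits completely in a CM subfield of $F(\mu_p)$. Away from the characters of $F(\mu_p)$, every integral distribution on ray classes comes from exactly one cohomology class.

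The negative results do not contradict Dasgupta's conjecture. They show that, for some characters of $F(\mu_{2p})$, no proof of it can use only the cocycle relation and the zeta values. We leave two questions open. We do not determine the integral ambiguity of the formula at $p=2$ when the primes above $2$ are not removed. For characters of $F(\mu_p)$, our existence statement assumes Leopoldt's conjecture. We also rely on \cite{DHS} to identify the Shintani formula with Dasgupta's.

\subsection{Summary of proof}

The zeta values of a class are its values on cycles that come from the group $E$ of totally positive units. We therefore study the quotient of all $(n-1)$-cycles by these. We filter the functions on the adeles according to which coordinates vanish. On each stratum the homology of $E$ below the top degree dies, modulo a power of $p$, once the level is raised at suitable auxiliary primes. This kills the quotient away from the cyclotomic characters.

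The use of such primes goes back to Dasgupta (Theorem 5.18, \cite{D}), and is in the spirit of Taylor--Wiles. For cyclotomic characters their Euler factors vanish, and we need two further ideas. The first is to keep the strata on which auxiliary coordinates vanish, and to kill them using a subgroup of rank $n$ that is open in the local units at $p$. This avoids Leopoldt's conjecture. The second is to use many primes of small level, gaining more divisibility from their ray class field than is lost to their Euler factors.

In the remaining cases there are non-zero classes whose zeta values all vanish. We construct them in the appendix. The adelic formalism throughout is that of \cite{DS1}, and Lemma \ref{derivative} is an argument of Spie\ss\ \cite{Sp,DS1}.

\section{Eisenstein classes}

Fix a non-empty finite set $T$ of primes of $F$, none above $p$. Let $\overline T$ consist of the primes having the same residue characteristic as a member of $T$. From now on a \emph{prime} is a finite prime outside $\overline T$, and abelian extensions of $F$ are unramified at $\overline T$. We write $P$ for the set of primes above $p$, and $m$ for a power of $p$.

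Let $\A$ be the ring of finite adeles away from $\overline T$, with maximal compact subring $\widehat\cO$. For a finite set $R$ of primes put $F_R=\prod_{v\in R}F_v$ and $\cO_R=\prod_{v\in R}\cO_v$. A superscript $R$ means that the components at $R$ are omitted.

Let $\Gamma$ be the group of totally positive elements of $F$ that are units at $\overline T$. For a finite set $V$ of primes, let $E_V\subset\Gamma$ be the group of totally positive $V$-units. It is a direct summand of $\Gamma$, free of rank $n-1+\#V$. Put $E=E_\emptyset$ and $\widehat E=E\otimes\Z_p$. The Artin map identifies $\cG=\A^*/\overline\Gamma$ with the Galois group of the maximal abelian extension of $F$ unramified at $\overline T$.

We write $C_c$ for locally constant functions of compact support, and put
\[ \cS=C_c(\A,\Z),\qquad \cS_R=C_c(F_R^*\times\A^R,\Z)\subset\cS. \]
The group $\A^*$ acts by $(af)(x)=f(a^{-1}x)$. As an $E$-module, $\cS$ is a direct limit of permutation modules with finite orbits. Hence $(\cS\otimes A)^E=\cS^E\otimes A$ for every abelian group $A$.

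\begin{definition}
Fix a generator $[E]$ of $H_{n-1}(E,\Z)$. For a $\Gamma$-module $M$ it identifies $M^E$ with $H_{n-1}(E,M)$, and we obtain the \textbf{edge map}
\[ (M^E)_\Gamma\longrightarrow H_{n-1}(\Gamma,M). \]
We write $\cC(M)$ for its cokernel. Dually, we have the \textbf{zeta value map}
\[ Z:\ X=H^{n-1}(\Gamma,\Hom(\cS,\Z_p))\longrightarrow Y=\Hom((\cS^E)_\Gamma,\Z_p). \]
\end{definition}

The map $Z$ is the Pontryagin dual of the edge map for $\cS\otimes\Q_p/\Z_p$. The group $Y$ consists of the $\Z_p$-valued distributions on the ray classes of $F$.

Let $f_T$ be the function on $F_{\overline T}$ whose factor at $\lambda\in T$ is $\one_{\cO_\lambda}-\N\lambda\cdot\one_{\lambda\cO_\lambda}$, and whose other factors are $\one_{\cO_v}$. For $f\in\cS^E$, let $\zeta_T(f)$ be the value at $s=0$ of
\[ \sum_{\alpha\in F^*_+/E}(f\otimes f_T)(\alpha)\N\alpha^{-s}. \]
This is an integral combination of smoothed partial zeta values, so $\zeta_T\in Y$ by Deligne--Ribet \cite{DR}.

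\begin{definition}
An \textbf{Eisenstein class} is a class $\kappa\in X$ with $Z(\kappa)=\zeta_T$.
\end{definition}

If $T=\{\lambda\}$ and $\N\lambda$ is a prime $l\ge n+2$, then the smoothed Shintani cocycle defines an Eisenstein class for the appropriate sign of $[E]$. See (Theorem 1.5, \cite{CDG}) and (\S5, \cite{DS1}).

The group $\A^*$ acts on the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
H_i(\Gamma/E,H_j(E,\cS/m))\Longrightarrow H_{i+j}(\Gamma,\cS/m).
\end{equation}
The subgroup $\Gamma$ acts trivially, and every element is fixed by an open subgroup. So all terms are discrete $\cG$-modules.

Let $\psi$ be a character of $\cG$ of finite order prime to $p$. The \textbf{$\psi$-part} of a discrete $p$-primary $\cG$-module is the summand on which the prime-to-$p$ part of $\cG$ acts through the $\Q_p$-conjugates of $\psi$. If $\psi(\sigma)\ne1$, then $\sigma-1$ is bijective on this summand. We write $Z_\psi:X_\psi\to Y_\psi$ for the dual of the $\psi$-part of the edge map.

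\begin{definition}
The character $\psi$ is \textbf{cyclotomic} if it factors through $\Gal(F(\mu_p)/F)$. It is \textbf{exceptional} if it is cyclotomic and trivial on $F_v^*$ for some $v\in P$.
\end{definition}

\section{The cohomological formula}

Let $R$ and $V$ be disjoint finite sets of primes, and put $r=\#V$. Let $g=(g_v)_{v\in V}$ be a family of continuous homomorphisms $g_v:F_v^*\to\Z/m$. Following Spie\ss, let $c_{g_v}\in H^1(F_v^*,C_c(F_v,\Z/m))$ be the class of
\[ a\longmapsto(1-a)(g_v\one_{\cO_v}). \]
This function on $F_v^*$ extends to $F_v$, with value $g_v(a)$ at $0$. Let $c_g$ be the cup product of the classes $c_{g_v}$.

Fix a generator $\vartheta$ of $H_{n-1+r}(E_V,\Z)$. By Shapiro's lemma,
\[ H_{n-1+r}\bigl(\Gamma,C_c(\A^{V,*}/\widehat\cO^{V,*},\Z)\bigr) \]
is a sum of copies of $H_{n-1+r}(E_V,\Z)$, indexed by the narrow class group of the ring of $V$-integers. Let $h_V$ be the order of that group, and let $\eta_V$ be the element with every component equal to $\vartheta$.

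Let $\Lambda$ be a finite commutative $\Z/m$-algebra. Let $\rho:\cG\to\Lambda^*$ be a continuous character that is unramified outside $R$ and trivial on $F_V^*$. Define a function on $\A^V$ by
\[ f_\rho(x)=\rho(x_R)^{-1}\one_{\cO_R^*}(x_R)\,\one_{\widehat\cO^{R\cup V}}(x^{R\cup V}). \]
Sending the characteristic function of $b\widehat\cO^{V,*}$ to $\rho(b)^{-1}\cdot bf_\rho$ gives a $\Gamma$-equivariant map $\iota_\rho$. We put
\[ z_{\rho,R}(g)=c_g\cap\iota_\rho(\eta_V)\in H_{n-1}(\Gamma,\cS_R\otimes\Lambda). \]
This cycle is functorial in $\Lambda$, and we usually regard it as having coefficients in $\cS\otimes\Lambda$.

\begin{lemma}\label{props}
\begin{enumerate}
\item For $a\in\A^*$ we have $a\,z_{\rho,R}(g)=\rho(a)z_{\rho,R}(g)$.
\item For $\fq\notin R\cup V$ we have $z_{\rho,R\cup\{\fq\}}(g)=(1-\rho(\fq))z_{\rho,R}(g)$.
\item If $V=\emptyset$, or if $g_v=\ord_v$ for all $v\in V$, then $z_{\rho,R}(g)$ lies in the image of the edge map.
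\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $F_V^*$ fixes $c_g$, that $\A^{V,*}$ fixes $\eta_V$, and that $a\iota_\rho=\rho(a)\iota_\rho a$ for $a\in\A^{V,*}$. Part (2) follows from (1), because $\one_{\cO_\fq^*}=(1-\varpi_\fq)\one_{\cO_\fq}$ for a prime element $\varpi_\fq$. In (3), the restriction of $c_g$ to $E_V$ is inflated from $E_V/E$ and has $E$-invariant values. Its cap product with $\vartheta$ is therefore $[E]$ tensored with an $E$-invariant function.
\end{proof}

\begin{definition}
Let $L/F$ be a finite abelian extension, unramified outside $R$, in which $V$ splits completely. Let $\rho$ be the tautological character with values in $\Z/m[\Gal(L/F)]$. For $\kappa\in X$ put
\[ u^\kappa_{L,R}(g)=\langle\kappa,z_{\rho,R}(g)\rangle\in\Z/m[\Gal(L/F)]. \]
If the $g_v$ take values in $\Z_p$, the limit over $m$ defines $u^\kappa_{L,R}(g)\in\Z_p[\Gal(L/F)]$.
\end{definition}

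Let $\chi$ be a finite order character of $\cG$, cutting out the field $K$. Let $R_\chi$ consist of the primes ramified in $K$, together with the primes above $p$ that do not split completely in $K$. Put
\[ u^\kappa_\chi(g)=\chi\bigl(u^\kappa_{K,R_\chi}(g)\bigr). \]
Suppose now that $\chi$ is totally odd, that $T=\{\lambda\}$ is as in \S2, and that $V=S_p(\chi)$. For $J\subset V$, let $g^J_v$ be $l_v=\log_p\circ\N_{F_v/\Q_p}$ if $v\in J$, and $\ord_v$ otherwise. For an Eisenstein class $\kappa$ define
\[ \mathcal R^\kappa_p(\chi)_J=(-1)^{\#J}\,u^\kappa_\chi(g^J)/u^\kappa_\chi(g^\emptyset). \]
For the Shintani class this is the formula of (\S3.1, \cite{DS2}), where the denominator is shown to be a non-zero multiple of $L(\chi,0)$. By Lemma \ref{props}(3), the denominator is the same for all Eisenstein classes.

We shall need to differentiate these cycles along a $\Z_p$-extension.

\begin{lemma}\label{derivative}
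Let $V=V'\sqcup V''$ and $r'=\#V'$. Let $\Psi:\cG\to\Z_p$ be a continuous homomorphism that is unramified outside $R\cup V'$, trivial on $F_{V''}^*$, and congruent to $g_v$ modulo $m$ on $F_v^*$ for $v\in V'$. Put $\tilde\rho=\rho\cdot(1+t)^\Psi$, with values in $\Lambda[t]/(t^{r'+1})$. Then
\[ z_{\tilde\rho,R\cup V'}\bigl((g_v)_{v\in V''}\bigr)=\pm t^{r'}z_{\rho,R}(g) \]
in $H_{n-1}(\Gamma,\cS\otimes\Lambda[t]/(t^{r'+1}))$.
\end{lemma}

\begin{proof}
Let $k_v\in H^1(F_v^*,C_c(F_v^*/\cO_v^*,\Z))$ be the class of $a\mapsto(1-a)\one_{\cO_v}$. Write $E_V=E_{V-\{v\}}\times\langle\pi\rangle$ with $e=\ord_v\pi>0$. Then $(1-\pi)\one_{\cO_v}=\sum_{i=0}^{e-1}\one_{\varpi_v^i\cO_v^*}$, and it follows that $k_v\cap\eta_V=\pm\eta_{V-\{v\}}$. Hence $\eta_{V''}$ is, up to sign, the cap product of $\eta_V$ with the $k_v$ for $v\in V'$.

At $v\in V'$ the map $\iota_{\tilde\rho}$ is multiplication by the function $\tilde\rho_v^{-1}$. It is equivariant for the twisted action $a*f=\tilde\rho_v(a)^{-1}af$, and it sends $k_v$ to the class of
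\[ a\longmapsto(1-a*)(\tilde\rho_v^{-1}\one_{\cO_v}). \]
Subtracting the coboundary of $\one_{\cO_v}$ replaces $\tilde\rho_v^{-1}$ by $\tilde\rho_v^{-1}-1$, which is $-tg_v$ modulo $t^2$. The resulting cocycle is divisible by $t$, and modulo $t^2$ it is $-t$ times the cocycle defining $c_{g_v}$. The product of these $r'$ cocycles is divisible by $t^{r'}$. So it depends only on their reductions modulo $t^2$, and the remaining factors may be reduced modulo $t$.
\end{proof}

\section{Comparing the formulas}

Let $\chi$ be any finite order character of $\cG$, and let $V=\{v_1,\dots,v_r\}$ be a non-empty set of primes above $p$ that split completely in its field $K$. Put $R=R_\chi$ and
\[ \cE_V=\ker\Bigl(\log:E_V\otimes\Q_p\longrightarrow\prod_{v\in R\cap P}F_v\Bigr). \]
A continuous homomorphism $F_v^*\to\Z_p$ with $v\in V$ defines a linear form on $\cE_V$. Our main result is the following.

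\begin{theorem}\label{main}
Let $g_v:F_v^*\to\Z_p$, for $v\in V$, be continuous homomorphisms. There is a class $\delta\in X$ with $Z(\delta)=0$ and $u^\delta_\chi(g)\ne0$ if and only if all of the following hold.
\begin{enumerate}
\item[(a)] The character $\chi$ factors through $\Gal(F(\mu_{2p})/F)$.
\item[(b)] On $\cE_V$, the form $g_{v_1}\wedge\dots\wedge g_{v_r}$ is not a scalar multiple of $\ord_{v_1}\wedge\dots\wedge\ord_{v_r}$.
\item[(c)] No $\Z_p$-extension of $F$ is both unramified outside $R$ and completely split at $V$.
\end{enumerate}
Thus $u^\kappa_\chi(g)$ is the same for all Eisenstein classes $\kappa$ if one of these conditions fails.
\end{theorem}

\begin{corollary}\label{minors}
Let $\chi$ be totally odd, let $T=\{\lambda\}$ be as in \S2, and let $J\subset S_p(\chi)$. Then $\mathcal R^\kappa_p(\chi)_J$ is independent of the Eisenstein class $\kappa$ unless
\begin{equation}\label{bad}
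\chi\text{ factors through }F(\mu_{2p})\quad\text{and}\quad\emptyset\ne J\ne S_p(\chi).
\end{equation}
Condition \eqref{bad} never holds if $n\le3$. If it holds, and Leopoldt's conjecture is true for $(F,p)$, then $\mathcal R^\kappa_p(\chi)_J$ takes infinitely many values.
\end{corollary}

\begin{proof}
Take $V=S_p(\chi)$. We may assume (a), so that $R=P-V$, and also that $J\neq\emptyset$. The sum $\sum_{v\in P}l_v$ vanishes on $E_V$. Hence $\sum_{v\in V}l_v$ vanishes on $\cE_V$, and (b) fails for $J=V$.

The image of $F_v^*$ in $\Gal(\Q(\mu_{2p})/\Q)$ has index dividing $[F_v:\Q_p]$. If this degree is odd, the image contains complex conjugation, so $v\notin V$. Every prime in $V$ therefore has even local degree, and $\#V\le1$ when $n\le3$.

Under Leopoldt's conjecture, $\log$ identifies $E\otimes\Q_p$ with the trace zero hyperplane in $F\otimes\Q_p$. This surjects onto $F_R$. So (c) holds, and the $\ord_v$ are independent on $\cE_V$. If $J\ne V$, the $l_v$ with $v\in J$ are independent on $\cE_V\cap(E\otimes\Q_p)$, where every $\ord_v$ vanishes. So (b) holds, and we may add any $\Z_p$-multiple of $\delta$ to $\kappa$.
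\end{proof}

Let $\mathcal U_{\fp,\chi}$ be the $\chi$-component of Dasgupta's multiplicative integral formula, as in (Conjecture 6.1, \cite{H1}).

\begin{corollary}\label{diag}
In the setting of Corollary \ref{minors}, suppose that $n\le3$ or that $\chi$ does not factor through $F(\mu_{2p})$. Then for every Eisenstein class $\kappa$ and every $\fp\in S_p(\chi)$,
\[ \mathcal R^\kappa_p(\chi)_{\{\fp\}}=-\frac{l_\fp(\mathcal U_{\fp,\chi})}{\ord_\fp(\mathcal U_{\fp,\chi})}. \]
This fails for some Eisenstein class when $F=\Q(\sqrt6,\sqrt7)$, $p=3$ and $\chi$ is the character of $F(\sqrt{-3})/F$.
\end{corollary}

\begin{proof}
For the Shintani class the equality follows from (Theorem 1.3, \cite{DHS}) and (Proposition 3.6, \cite{DS2}). Now apply Corollary \ref{minors}. In the example there are two primes above $3$, each with completion $\Q_3(\sqrt6)=\Q_3(\sqrt{-3})$, so both lie in $S_p(\chi)$. Leopoldt's conjecture holds by \cite{Br}, since $F/\Q$ is abelian.
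\end{proof}

We also prove an integral statement about the classes themselves.

\begin{theorem}\label{integral}
Let $\psi$ be a character of $\cG$ of order prime to $p$, totally odd if $p$ is odd.
\begin{enumerate}
\item The map $Z_\psi$ is injective if and only if $\psi$ is not exceptional.
\item It is bijective if $\psi$ is not cyclotomic. It is also bijective if $\psi$ is not exceptional and Leopoldt's conjecture holds for $(F,p)$.
\item For every $p$, the restriction of a class in $X$ to $\cS_P$ is determined by its zeta values.
\end{enumerate}
\end{theorem}

By Lemma \ref{props}(1), this has the following consequence for the formula with $\Z/m$-valued $g$, in any rank. If $R\supset P$, then $u^\kappa_{L,R}(g)$ depends only on $Z(\kappa)$. The same is true of its minus part if $p$ is odd, $L$ is CM, and no prime above $p$ splits completely in a CM subfield of $L\cap F(\mu_p)$ containing $F$.

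We prove the uniqueness and existence statements in the rest of this section. The classes required for the converses are constructed in the appendix.

\subsection{Raising the level}

\begin{lemma}\label{transfer}
Let $\Delta\cong\Z^d$ act on sets $\Omega$ and $\Omega'$ with finite orbits. Let $\Omega'\to\Omega$ be an equivariant map with finite fibres. Suppose that the stabilisers satisfy $\Delta_{x'}\otimes\Z_p\subset m(\Delta_x\otimes\Z_p)$ whenever $x'\mapsto x$. Then the pull-back $\Z/m[\Omega]\to\Z/m[\Omega']$ is zero on $H_j(\Delta,-)$ for $j<d$.
\end{lemma}

\begin{proof}
By Poincar\'e duality and Shapiro's lemma, the components of this map are the restrictions $H^{d-j}(\Delta_x,\Z/m)\to H^{d-j}(\Delta_{x'},\Z/m)$. These cohomology rings are generated in degree one, where restriction is zero.
\end{proof}

A \textbf{level} is an open subgroup $U=\prod U_v$ of $\widehat\cO^*$. For each prime $v$, evaluation at $0$ gives an exact sequence
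\[ 0\to\Z[F_v^*/U_v]\to C_c(F_v,\Z)^{U_v}\to\Z\to0, \]
which is split over $\cO_v^*$ by $\one_{\cO_v}$. If $U_v=\cO_v^*$, the middle term is itself isomorphic to $\Z[F_v^*/U_v]$, with basis the functions $\one_{a\cO_v}$.

Let $\Sigma$ be a finite set of primes, disjoint from $R$, with $U_v=\cO_v^*$ outside $R\cup\Sigma$. Tensoring the sequences for $v\in\Sigma$ filters the invariants $\cS_R^U$ by $\A^*$-submodules. The graded pieces are
\begin{equation}\label{strata}
\Z[\A^{W,*}/U^W],\qquad W\subset\Sigma,
\end{equation}
and $F_W^*$ acts trivially on the piece indexed by $W$. The filtration splits over $E$. It is compatible with shrinking $U$ at $R\cup\Sigma$, which acts on the pieces by pull-back.

The functors $H_j(E,-)$ and $\cC$ are exact in the middle on short exact sequences of $\Gamma$-modules that split over $E$. For $\cC$, this is because taking $E$-invariants is exact on such sequences. We use the following consequence twice.
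\begin{quote}
$(\ast)$ Suppose that each of $2^{\#\Sigma}$ successive changes of level induces zero on one of these functors of every graded piece. Then their composite induces zero on that functor of the whole module.
\end{quote}

\subsection{Choosing auxiliary primes}

\begin{lemma}\label{primes}
Let $H/F$ be finite abelian, and let $\sigma\in\cG$ be trivial on $F(\mu_{p^\infty})$. There is $k\ge0$ with the following property. For every $N$ there are conjugacy classes $C_1,\dots,C_{n-1}$ in the Galois group of a finite extension of $F$ such that any primes $\fq_i$ with Frobenius in $C_i$ satisfy:
\begin{enumerate}
\item $\N\fq_i\equiv1\pmod{p^N}$, and $\fq_i$ has Frobenius $\sigma$ in $H$;
\item for $k\le a\le N$, the kernel of $\widehat E\to\prod_i\cO_{\fq_i}^*/(\cO_{\fq_i}^*)^{p^a}$ lies in $p^{a-k}\widehat E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kummer theory, the Galois group of $F(\mu_{p^\infty},E^{1/p^\infty})$ over $F(\mu_{p^\infty})$ is open in $\Hom(E,\Z_p(1))$. The elements of $\Gal(\overline F/F)$ that agree with $\sigma$ on $H(\mu_{p^\infty})$ therefore map onto a coset of an open subgroup of $\Hom(E,\Z_p(1))$. Choose $n-1$ of them, $\tau_1,\dots,\tau_{n-1}$, with linearly independent images. Let $p^k$ annihilate the cokernel of the resulting injection $\widehat E\to\Z_p(1)^{n-1}$. Take $C_i$ to be the class of $\tau_i$ for the field $H(\mu_{p^N},E^{1/p^N})$.
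\end{proof}

Let $Q$ be a finite set of primes of norm $1$ modulo $p^N$ that contains such a family. For a level $U$ that is maximal at $Q$, let $U(a)$ be obtained by replacing $U_\fq$ with $(\cO_\fq^*)^{p^a}$ for all $\fq\in Q$.

For a closed subgroup $B\subset\widehat E$, let $B(a)$ be the kernel of $B\to\prod_{\fq\in Q}\cO_\fq^*/(\cO_\fq^*)^{p^a}$. There is an integer $t$, depending only on $B$, such that $B\cap p^x\widehat E\subset p^{x-t}B$ for $x\ge t$. Define $b$ by $p^b=mp^{k+t}$. Then for $a+b\le N$,
\begin{equation}\label{deep}
B(a+b)\subset B\cap p^{a+b-k}\widehat E\subset mp^aB\subset mB(a).
\end{equation}
Note that $b$ does not depend on $N$ or $Q$.

\begin{proposition}\label{TW}
Let $\sigma\in\cG$ be trivial on $F(\mu_{p^\infty})$. Then $(\sigma-1)^{n-1}$ annihilates $H_i(\Gamma/E,H_j(E,\cS/m))$ for all $i$ and all $j<n-1$. Consequently $(\sigma-1)^{(n-1)^2}$ annihilates $\cC(\cS/m)$.
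\end{proposition}

\begin{proof}
Let $y$ be a class that comes from level $U$. Let $H$ be the narrow ray class field of $U$, and let $\Sigma$ be the set of primes at which $U$ is not maximal. Choose $t$ to be valid for all the groups $B_W=(E\cap U^W)\otimes\Z_p$ with $W\subset\Sigma$. Put $N=2^{\#\Sigma}b$, and choose $Q=\{\fq_1,\dots,\fq_{n-1}\}$ outside $\Sigma$ as in Lemma \ref{primes}. Then
\[ (1-\sigma)^{n-1}y=\prod_{\fq\in Q}(1-\varpi_\fq)\,y, \]
and the operator on the right maps $\cS^U$ into $\cS_Q^U$.

On the piece \eqref{strata} of $\cS_Q^{U(a)}$, the stabilisers in $E$ have $p$-adic completion $B_W(a)$. By \eqref{deep} and Lemma \ref{transfer}, passing from $a$ to $a+b$ kills $H_j(E,-)$ of each piece modulo $m$. By $(\ast)$, the map $H_j(E,\cS_Q^U/m)\to H_j(E,\cS/m)$ is zero. This proves the first claim.

By \eqref{HS}, the group $\cC(\cS/m)$ has a filtration whose $n-1$ graded pieces are subquotients of groups of this kind. This proves the second claim.
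\end{proof}

\begin{proposition}\label{atp}
We have $\cC(\cS_P/m)=0$. If Leopoldt's conjecture holds for $(F,p)$, then the edge map for $\cS_P/m$ is bijective.
\end{proposition}

\begin{proof}
Consider a class that comes from level $U$. Let $\Sigma_0$ be the set of primes outside $P$ at which $U$ is not maximal. For a set of primes $W$, let $B_W$ be the kernel of the map from $\widehat E$ to the pro-$p$ completion of
\[ \cO_P^*\times\prod_{v\in\Sigma_0-W}\cO_v^*/U_v. \]
There are only finitely many such groups, and we choose $t$ to be valid for all of them. Take $k$ from Lemma \ref{primes} with $H=F$ and $\sigma=1$. Let $\Z_p^{d_0}$ be the Galois group of the compositum of all $\Z_p$-extensions of $F$. Put
\[ s=\#\Sigma_0+d_0(n-1),\qquad N=2^s(n-1)b. \]

Choose disjoint families $Q_1,\dots,Q_{d_0}$ as in Lemma \ref{primes}, outside $\Sigma_0\cup P$, and let $Q$ be their union. We can arrange that any $d_0$ of the Frobenius elements of the primes in $Q$ span $\Q_p^{d_0}$. Indeed, by Chebotarev's theorem, the Frobenius elements of the primes in a class $C_i$ are dense in a non-empty open subset of $\Z_p^{d_0}$. So we may choose the primes one at a time, avoiding finitely many proper subspaces at each step.

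Let $M(a)$ be the union of the modules $\cS_P^{U(a)}/m$ as the component $U_P$ shrinks to $1$. Filter it using $\Sigma=\Sigma_0\cup Q$, and call the graded pieces $M_W(a)$. By $(\ast)$, it suffices to show that
\begin{equation}\label{step}
\cC(M_W(a))\longrightarrow\cC(M_W(a+(n-1)b))
\end{equation}
is zero for each $W\subset\Sigma$ whenever $a+(n-1)b\le N$.

\emph{Case 1: $W$ is disjoint from some $Q_i$.} Define $B_W(a)$ using the primes of $Q-W$, so that \eqref{deep} holds. As $U_P$ shrinks, the completed stabilisers in $E$ are open subgroups of $\widehat E$ that decrease to $B_W(a)$. Fix $U_P$, and let $B'$ be the completed stabiliser for $(U_P,a)$. The open subgroup $mB'$ contains $B_W(a+b)$. By compactness, it contains the completed stabiliser for $(U_P',a+b)$ when $U'_P$ is small enough.

Lemma \ref{transfer} now shows that $H_j(E,M_W(a))\to H_j(E,M_W(a+b))$ is zero for $j<n-1$. The Hochschild--Serre filtration of $\cC$ has $n-1$ steps, so \eqref{step} is zero.

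\emph{Case 2: $W$ meets every $Q_i$.} Then the Frobenius elements of the primes in $W\cap Q$ span $\Q_p^{d_0}$. Class field theory identifies this space with $(F\otimes\Q_p)/\langle\log E\rangle$. Hence the logarithms of the elements of $E_W$ span $F\otimes\Q_p$. Choose a subgroup $\Delta\subset E_W$ of rank $n$ with a basis whose logarithms are independent.

The group $\Delta$ acts on $\A^{W,*}/U(a)^W$ with finite orbits, and its completed stabilisers decrease to $0$ as $U_P$ shrinks. By Lemma \ref{transfer}, $H_j(\Delta,M_W(a))=0$ for $j<n$. The Hochschild--Serre spectral sequence for $\Delta\subset\Gamma$ gives $H_{n-1}(\Gamma,M_W(a))=0$, so \eqref{step} is again zero.

Finally, Leopoldt's conjecture gives $B_W=0$ for all $W$. The argument of Case 1 then applies with $Q=\emptyset$, and shows that $H_j(E,\cS_P/m)=0$ for $j<n-1$. Hence the edge map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}, apart from the ``only if'' in (1)]
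By duality and passage to the limit over $m$, it suffices to treat the edge maps modulo $m$. Part (3) follows from Proposition \ref{atp}.

Suppose that $\psi$ is not cyclotomic. Since its order is prime to $p$, there is $\sigma$ trivial on $F(\mu_{p^\infty})$ with $\psi(\sigma)\ne1$. By Proposition \ref{TW}, the $\psi$-part of \eqref{HS} is concentrated in the row $j=n-1$. So the edge map is bijective on $\psi$-parts.

Suppose that $\psi$ is non-trivial on $F_v^*$ for every $v\in P$. The quotient $\cS/\cS_P$ has a finite filtration, split over $E$, on each piece of which some $F_v^*$ with $v\in P$ acts trivially. The groups $H_*(\Gamma,-)$ and $H_*(\Gamma/E,(-)^E)$ of these pieces modulo $m$ thus have zero $\psi$-part. So the edge maps for $\cS/m$ and $\cS_P/m$ have the same $\psi$-part, and Proposition \ref{atp} applies.
\end{proof}

\subsection{Explicit calculations}

In this subsection we fix $\delta\in X$ with $Z(\delta)=0$, and the homomorphisms $g_v$ take values in $\Z_p$. For $V\ne\emptyset$, let $K_V$ be the largest subfield of $F(\mu_{p^\infty})$ in which $V$ splits completely. It is finite over $F$.

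\begin{lemma}\label{norm}
Let $V\neq\emptyset$. Let $L\subset L'$ be finite abelian extensions of $F$, unramified outside a finite set $R$ disjoint from $V$, in which $V$ splits completely.
\begin{enumerate}
\item The element $u^\delta_{L,R}(g)$ is fixed by $\Gal(L/L\cap F(\mu_{p^\infty}))$.
\item We have $[K_V:F]\,u^\delta_{L,R}(g)\in[L':L]\,\Z_p[\Gal(L/F)]$.
\item If $V$ splits completely in a $\Z_p$-extension unramified outside $R$, then $u^\delta_{L,R}(g)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pairing with $\delta$ factors through $\cC(\cS/m)$. Let $\sigma$ lie in the group in (1). By Proposition \ref{TW} and Lemma \ref{props}(1), the element $u^\delta_{L,R}(g)$ is killed by $(\sigma-1)^{(n-1)^2}$ modulo every $m$, and hence in $\Z_p[\Gal(L/F)]$. Applying characters shows that it is killed by $\sigma-1$.

By (1), the element $u^\delta_{L',R}(g)$ is fixed by a subgroup of $\Gal(L'/L)$ whose index divides $[K_V:F]$. It is therefore a multiple of the norm element of that subgroup. Projecting to $\Gal(L/F)$ gives (2). For (3), apply (2) with $L'$ the compositum of $L$ and the layers of the $\Z_p$-extension.
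\end{proof}

\begin{proof}[Proof of the ``only if'' in Theorem \ref{main}]
Write $D(g)=u^\delta_\chi(g)$. We show that $D(g)=0$ if one of (a), (b), (c) fails. If (c) fails, this is Lemma \ref{norm}(3).

\emph{Suppose that (a) fails.} If $K\not\subset F(\mu_{p^\infty})$, then Lemma \ref{norm}(1) gives $D(g)=0$. Otherwise choose $\sigma\in\Gal(K(\mu_{2p})/F(\mu_{2p}))$ with $\chi(\sigma)\ne1$. Then $\chi(\sigma)$ is a root of unity of $p$-power order. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. In both cases $1-\chi(\sigma)$ has smaller valuation than $q$.

Let $Q$ be a set of $s$ primes outside $R\cup V$ with Frobenius $\sigma$. Their norms are $1$ modulo $q$. Let $L_0$ be the largest subfield of the narrow ray class field modulo $\prod_{\fq\in Q}\fq$ in which $V$ splits completely. Its Galois group contains the quotient of $\prod_{\fq\in Q}(\cO_F/\fq)^*$ by the image of $E_V$. So $[L_0:F]$ is divisible by $q^{s-(n-1+r)}$ for large $s$.

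Apply Lemma \ref{norm}(2) to $K\subset KL_0$ and the set $R\cup Q$, and use Lemma \ref{props}(2). We find that
\[ C\,(1-\chi(\sigma))^sD(g)\in q^s\Z_p[\chi] \]
for an integer $C\ne0$ that is independent of $s$. Letting $s\to\infty$ gives $D(g)=0$.

\emph{Suppose that (a) holds and (b) fails.} Then $R\subset P$. We first claim that $D(g)=0$ if $\sum_{v\in V'}g_v$ vanishes on $\cE_V$ for some non-empty $V'\subset V$.

We may assume that these $g_v$ are non-zero. The hypothesis gives a continuous homomorphism $h:\cO_R^*\to\Q_p$ such that $h+\sum_{v\in V'}g_v$ vanishes on $E_V$. This sum is a character of $F_V^*\times\widehat\cO^{V,*}$, whose image in $\cG$ has finite index. After multiplying the $g_v$ by a power of $p$, it therefore extends to a homomorphism $\Psi:\cG\to\Z_p$ as in Lemma \ref{derivative}.

Let $F_j$ be the layers of the $\Z_p$-extension cut out by $\Psi$, and put $V''=V-V'$. For every $j$ we have
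\[ u^\delta_{KF_j,R\cup V'}\bigl((g_v)_{v\in V''}\bigr)=0. \]
This follows from Lemma \ref{props}(3) if $V''=\emptyset$, and from Lemma \ref{norm}(3) otherwise. For each $m$, the character $\tilde\rho$ of Lemma \ref{derivative}, with $\rho=\chi$ modulo $m$, factors through some $KF_j$. So $D(g)\equiv0\pmod m$ for all $m$, which proves the claim.

The function $D$ is multilinear, so it extends to families $g$ with coefficients in $\overline\Q_p$. The claim persists, because its hypothesis defines a $\Q_p$-rational linear subspace. Rescaling the $g_v$, we see that $D(g)=0$ whenever the $g_v$ are linearly dependent on $\cE_V$.

It remains to treat the case where $\bigwedge g_v$ is a non-zero multiple of $\bigwedge\ord_v\neq0$. Then $g_v=\sum_wa_{vw}\ord_w$ on $\cE_V$ for some matrix $(a_{vw})$. The polynomial
\[ D\bigl((g_v-t_v\ord_v)_{v\in V}\bigr) \]
vanishes wherever $\det((a_{vw})-\mathrm{diag}(t_v))$ does. This determinant has degree exactly one in each $t_v$, so it is squarefree and divides the polynomial. The polynomial has degree at most one in each $t_v$, so the quotient is a constant. Comparing the coefficients of $\prod t_v$ shows that this constant is $D((\ord_v)_v)$, which is zero by Lemma \ref{props}(3). Hence $D(g)=0$.
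\end{proof}

\appendix
\section{Appendix: Classes with vanishing zeta values}

Let $\chi$ factor through $\Gal(F(\mu_{2p})/F)$. Then $\chi$ takes values in $\Z_p$, and $R=R_\chi$ is contained in $P$. Put $d=\sum_{v\in R}[F_v:\Q_p]$. We construct a class $\varphi\in H^d(\Gamma,\Hom(\cS,\Z_p))$.

For a prime $\fq\notin R$, define a functional $\varphi_\fq$ on $C_c(F_\fq,\Z)$ by $\varphi_\fq(\one_{\cO_\fq})=1$ and
\[ \varphi_\fq(f)=(1-\chi(\fq))\int_{F_\fq^*}f\chi\,d^*x\qquad\text{for }f\in C_c(F_\fq^*,\Z), \]
where $\cO_\fq^*$ has volume one. Then $\varphi_\fq(af)=\chi(a)\varphi_\fq(f)$. If $\chi(\fq)=1$, then $\varphi_\fq$ is evaluation at $0$. If $\chi(\fq)\ne1$, then $\fq\nmid p$ and $\fq$ does not split completely in $F(\mu_{2p})$, so $(1-\chi(\fq))/(\N\fq-1)\in\Z_p$. In both cases $\varphi_\fq$ takes values in $\Z_p$. This is where condition (a) is used.

Write $F_R^*=A\times A'$, with $A=\Z_p^d\subset\cO_R^*$ and $A'$ discrete. Let $\nu=(\nu_1,\dots,\nu_d)$ be the projection to $A$. Send $f\in C_c(F_R^*,\Z)$ to the function
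\[ y\longmapsto\sum_{y'\in A'}\chi(yy')f(yy') \]
on $A$. Tensoring with all the $\varphi_\fq$ gives a map from $\cS_R$ to the locally constant $\Z_p$-valued functions on $A$. Choose $a_v\in F_v^*$ with $\chi(a_v)\ne1$ for each $v\in R$, and precompose with $\prod_{v\in R}(1-a_v):\cS\to\cS_R$. Call the resulting map $\Phi$. An idele $a$ acts on its target as $\chi(a)$ times translation by $\nu(a)$. In particular, $\Phi$ is $\Gamma$-equivariant.

The map $y\mapsto([y]-1)/([1]-1)$ is a continuous $1$-cocycle on $\Z_p$ with values in the measures $\Z_p[[\Z_p]]$, and its value at $y$ has total mass $y$. Let $\theta\in H^d(A,\Z_p[[A]])$ be the cup product of $d$ such cocycles. We define $\varphi$ by pulling $\theta$ back along $\nu$ and $\Phi$. If $d=0$, then $\varphi$ is simply the product of the $\varphi_\fq$.

\begin{lemma}\label{exotic}
Let $\xi\in H^{n-1-d}(\Gamma,\Z_p)$.
\begin{enumerate}
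\item We have $Z(\varphi\cup\xi)=0$ if $\xi$ restricts to zero on $E$, or if $\nu(E)$ does not span $\Q_p^d$.
\item Let $V$ be a finite set of primes at which $\chi$ is trivial, and let $g$ take values in $\Z/m$. Then
\[ \langle\varphi\cup\xi,z_{\chi,R}(g)\rangle=\pm C\,h_V\Bigl\langle\nu_1\cup\dots\cup\nu_d\cup\xi\cup\bigcup_{v\in V}g_v,\ \vartheta\Bigr\rangle, \]
where $C=\#(A'\cap\cO_R^*)\prod_{v\in R}(1-\chi(a_v))\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case of (1) is clear. For the second, let $f\in\cS^E$. The class $\varphi(f)\in H^d(E,\Z_p)$ is inflated from the continuous cohomology of the closure of $\nu(E)$. That group is isomorphic to $\Z_p^{d'}$ with $d'<d$, so the class is zero.

For (2), the operator $\prod(1-a_v)$ contributes $\prod(1-\chi(a_v))$, by Lemma \ref{props}(1). Each of the $h_V$ functions $\chi(b)^{-1}bf_\chi$ is sent to the constant function $\#(A'\cap\cO_R^*)$ on $A$. For $v\in V$, evaluation at $0$ sends $c_{g_v}$ to $g_v$. Finally, $\theta$ evaluated on the constant function $1$ is $\nu_1\cup\dots\cup\nu_d$.
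\end{proof}

\begin{proof}[Proof of the ``if'' in Theorem \ref{main}]
By class field theory, condition (c) says that $\nu:E_V\otimes\Q_p\to\Q_p^d$ is surjective. Its kernel $\cE_V$ then has dimension $n-1-d+r$. By (b), there is an alternating form $\xi_0$ of degree $n-1-d$ on $\cE_V$ with
\[ \xi_0\wedge\bigwedge g_v\ne0\qquad\text{and}\qquad\xi_0\wedge\bigwedge\ord_v=0. \]
If $\nu(E)$ does not span $\Q_p^d$, let $\xi$ be any extension of $\xi_0$ to $E_V\otimes\Q_p$.

If $\nu(E)$ spans, then the $\ord_v$ are independent on $\cE_V$, and their common kernel is $\cE=\cE_V\cap(E\otimes\Q_p)$. So $\xi_0$ vanishes on $\cE$. Choose a complement to $\cE$ in $E\otimes\Q_p$. It is also a complement to $\cE_V$ in $E_V\otimes\Q_p$. Let $\xi$ be the pull-back of $\xi_0$ under the resulting projection to $\cE_V$. Then $\xi$ vanishes on $E$.

In either case, multiply $\xi$ by a power of $p$ and extend it to a class in $H^{n-1-d}(\Gamma,\Z_p)$. By Lemma \ref{exotic}, the class $\delta=\varphi\cup\xi$ satisfies $Z(\delta)=0$ and $u^\delta_\chi(g)\ne0$.
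\end{proof}

\begin{proof}[Proof of the ``only if'' in Theorem \ref{integral}(1)]
Let $\psi$ be exceptional and take $\chi=\psi$. By Lemma \ref{props}(1), the cycles $z_{\chi,R}(g)$ lie in the $\psi$-part. So it suffices to find a class in $\ker Z$ that pairs non-trivially with one of them.

If $p=2$, then $\psi=1$ and $R=\emptyset$. Apply Theorem \ref{main} with $V$ a single prime above $2$ and any $g_v$ that is non-zero on $E$.

Now let $p$ be odd. Some prime above $p$ lies outside $R$. It has even local degree, as in the proof of Corollary \ref{minors}, so $d\le n-2$. Using this prime to adjust norms, choose $k$ and elements $x_1,\dots,x_{n-1}\in\cO_P^*$ of norm $1$ such that $\nu(x_i)$ is $p^k$ times the $i$-th basis vector for $i\le d$. Choose $m$ that does not divide $Ch_\emptyset p^{kd}$. Let $\varepsilon_1,\dots,\varepsilon_{n-1}$ be a basis of $E$.

We choose distinct primes $\fq_i=(\pi_i)$ outside $P$, with $\pi_i\in\Gamma$, successively for $i=1,\dots,n-1$, such that:
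\begin{enumerate}
\item[(i)] $\pi_i\equiv1\pmod{\fq_j}$ for $j<i$, and $\pi_i$ is so close to $x_i$ that $\nu(\pi_i)\equiv\nu(x_i)$ and $\N\pi_i\equiv1$ modulo $m$;
\item[(ii)] $\varepsilon_i$ generates $(\cO_F/\fq_i)^*$ modulo $m$-th powers, while $\varepsilon_j$ for $j\ne i$ and $\pi_j$ for $j<i$ are $m$-th powers modulo $\fq_i$.
\end{enumerate}
Condition (i) prescribes a Frobenius element in an abelian extension of $F$, trivial on $F(\mu_m)$. Condition (ii) prescribes one in the Kummer extension of $F(\mu_m)$ generated by the $m$-th roots of the $\varepsilon_j$ and of $\pi_1,\dots,\pi_{i-1}$.

Complex conjugation acts on $\mu_m$ by $-1$, and $p$ is odd. It follows that this Kummer extension has the largest possible degree, and that its maximal subfield abelian over $F$ is $F(\mu_m)$. So the two conditions are compatible, and the primes exist by Chebotarev's theorem.

Put $V=\{\fq_1,\dots,\fq_{n-1}\}$. Then $\chi$ is trivial at $V$, we have $h_V=h_\emptyset$, and $E_V$ has basis $\varepsilon_1,\dots,\varepsilon_{n-1},\pi_1,\dots,\pi_{n-1}$. Let $g_i:F_{\fq_i}^*\to\Z/m$ be the homomorphism with $g_i(\varepsilon_i)=1$ and $g_i(\pi_i)=0$. It vanishes on all other members of this basis. Take
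\[ \xi=\ord_{\fq_{d+1}}\cup\dots\cup\ord_{\fq_{n-1}}. \]
This class has positive degree and restricts to zero on $E$, so $Z(\varphi\cup\xi)=0$. The pairing in Lemma \ref{exotic}(2) is $\pm Ch_\emptyset$ times a block triangular determinant, and equals $\pm Ch_\emptyset p^{kd}$. This is non-zero in $\Z/m$.
\end{proof}

\end{document}
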